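\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\CL}{\mathscr C(\Lambda_n)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}

\title[Components of random lemniscates for general root laws]{The number of components of random polynomial lemniscates for general root distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
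Let $P_n$ be the monic polynomial whose $n$ roots are independent with law $\mu$, and let $\CL$ count the components of $\Lambda_n=\{|P_n|<1\}$. Ghosh, Ramachandran and Shekhar determined $\E[\CL]$ up to $o(\sqrt n)$ when $\mu$ is uniform on the unit disc. We reach the same precision for every density of finite entropy with a mild tail condition, and for a class of compactly supported laws that includes arc length and fractal measures. Under a weak integrability assumption we give a necessary and sufficient condition for $\E[\CL]/\sqrt n$ to converge, and find the limit. For the uniform law on the unit circle we prove that $\E[\CL]=\frac n2-\sqrt{6n/\pi^3}\,\bigl(\log n-3\zeta(3)/\pi^2\bigr)+o(\sqrt n)$.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the way in which the topology of a random lemniscate depends on the law of the roots. Let $X,X_1,X_2,\dots$ be independent complex random variables with law $\mu$, and set
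\[
P_n(z)=\prod_{k=1}^n(z-X_k),\qquad \Lambda_n=\{z\in\C:|P_n(z)|<1\}.
\]
We write $\CL$ for the number of connected components of $\Lambda_n$. When $\mu$ is uniform on the unit disc $\D$, Ghosh \cite{Gh} showed that $\E[\CL]$ has order $\sqrt n$. The constant was found in \cite{GRS}.

\begin{thm}[Ghosh, Ramachandran and Shekhar, 2026]\label{thm:GRS}
If $\mu$ is uniform on $\D$, then
\[
\E[\CL]=\sqrt{\frac{\zeta(2)-1}{\pi}}\;\sqrt n+o(\sqrt n).
\]
\end{thm}

The proof in \cite{GRS} rests on a Kac--Rice formula and on changes of variables that exploit the constant density. Its authors expected a version for more general laws, and left open what the assumptions should be. We answer this question.

Let $U(z)$, $\sigma(z)^2$ and $\gamma_3(z)$ be the mean, the variance and the third central moment of $\log|z-X|$. Thus $U$ is the logarithmic potential of $\mu$. With $\Phi$ and $\varphi$ the standard normal distribution function and density, put
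\[
M_n=n\int\Phi\Bigl(\frac{\sqrt n\,U}{\sigma}\Bigr)\,d\mu .
\]
For $0<s<2$ let $V_s(z)=\int|z-w|^{-s}d\mu(w)$, and consider the condition
\begin{equation*}\tag{$A_s$}
\int\log^3(1+|z|)\,d\mu(z)<\infty,\qquad \int\log(1+V_s)\,d\mu<\infty .
\end{equation*}
It implies that $\mu$ has no atoms and that $0<\sigma<\infty$ $\mu$-almost everywhere.

\begin{thm}\label{thm:A}
\begin{enumerate}[label=(\alph*)]
\item If $(A_s)$ holds for some $s>1$, then
\begin{equation}\label{eq:A}
\E[\CL]=M_n+o(\sqrt n).
\end{equation}
In particular, \eqref{eq:A} holds whenever $\E\log^3(1+|X|)<\infty$ and $X$ has a density $f$ with $\int f\log^+f\,dA<\infty$.
\item If $(A_s)$ holds for some $s>0$, then $\E[\CL]=M_n+O(\sqrt n\log n)$. Moreover, for every $\gamma\in[0,\infty)$,
\begin{equation}\label{eq:iff}
\lim_{n\to\infty}\frac{\E[\CL]}{\sqrt n}=\gamma
\quad\Longleftrightarrow\quad
\lim_{\eps\downarrow0}\frac{\mu\{U>-\eps\sigma\}}{\eps}=\sqrt{2\pi}\,\gamma .
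\end{equation}
\end{enumerate}
\end{thm}

For laws of dimension at most one, \eqref{eq:A} can fail. Our second theorem identifies the missing terms. Its hypothesis is
\begin{equation*}\tag{$B$}
\supp\mu\text{ is compact},\qquad \omega(r):=\sup_{z}\mu(B(z,r))=O(|\log r|^{-p})\ \text{ as $r\to0$, for every }p .
\end{equation*}
This holds, for instance, for a compactly supported law with $\omega(r)=O(r^s)$ for some $s>0$. Under $(B)$ the function $\sigma$ is continuous. It vanishes at $z$ only if $\mu$ is carried by a circle centred at $z$.

\begin{thm}\label{thm:B}
Assume $(B)$. Let $\chi\in C_c^\infty(\C)$ satisfy $0\le\chi\le1$, $\chi=1$ on $\supp\mu$, and $\sigma>0$ on $\supp\chi$. Then
\begin{equation}\label{eq:B}
\E[\CL]=n\int\Phi\Bigl(\frac{nU-\log n}{\sigma\sqrt n}\Bigr)d\mu-\frac{\sqrt n}{6\sqrt{2\pi}}\int_{\{U=0\}}\frac{\gamma_3}{\sigma^3}\,d\mu+J_n(\chi)+o(\sqrt n),
\end{equation}
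where
\[
J_n(\chi)=\frac{n}{2\pi}\int_{\C}\frac{\chi}{\sigma^2}\,\varphi'\Bigl(\frac{\sqrt n\,U}{\sigma}\Bigr)\,|\nabla U|^2\log|\nabla U|\,dA .
\]
\end{thm}

In regular situations these integrals can be evaluated.

\begin{cor}\label{cor}
\begin{enumerate}[label=(\alph*)]
\item Let $X$ have a bounded density $f$ and let $\E\log^3(1+|X|)<\infty$. Suppose that $\nabla U\ne0$ on $\Sigma=\{U=0\}$, and that at almost every point of $\Sigma$ the density has limits $f_-$ from $\{U<0\}$ and $f_+$ from $\{U>0\}$. Then
\[
\E[\CL]=n\,\mu\{U>0\}+\sqrt{\frac n{2\pi}}\int_\Sigma\frac{(f_--f_+)\,\sigma}{|\nabla U|}\,|dz|+o(\sqrt n).
\]
\item Let $d\mu=\frac{1}{2\pi}\varrho\,|dz|$ be the equilibrium measure of a smooth Jordan curve of capacity one. Then
\[
\E[\CL]=\frac n2-\sqrt{\frac n{2\pi}}\int\Bigl(\log n+\log\varrho+\frac{\gamma_3}{6\sigma^2}\Bigr)\frac{d\mu}{\sigma}+o(\sqrt n).
\]
For the uniform law on the unit circle this reads
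\begin{equation}\label{eq:circle}
\E[\CL]=\frac n2-\sqrt{\frac{6n}{\pi^3}}\Bigl(\log n-\frac{3\zeta(3)}{\pi^2}\Bigr)+o(\sqrt n).
\end{equation}
\end{enumerate}
\end{cor}

We add some comments on these statements.
\begin{enumerate}
\item Theorem \ref{thm:GRS} is the case $\Sigma=\partial\D$, $f_-=1/\pi$, $f_+=0$ of Corollary \ref{cor}(a). Here $|\nabla U|=1$ and $\sigma^2=(\zeta(2)-1)/2$ on $\Sigma$, by \cite[Section 10]{GRS}. The term of order $\sqrt n$ is therefore caused by the jump of the density across the zero set of the potential.
\item Theorem \ref{thm:A} is sharp. Proposition \ref{prop:sharp} gives a density on $\D$ for which \eqref{eq:A} fails, although $(A_1)$ holds and $\int f(\log^+f)^a\,dA<\infty$ for all $0<a<1$. By \eqref{eq:circle}, the error $\sqrt n\log n$ in part (b) is attained.
\item For the circle, Ghosh \cite{Gh} proved that $\E[\CL]/n\to1/2$. Formula \eqref{eq:circle} supplies the next two terms.
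\item Neither theorem assumes any smoothness of $\mu$ or of $\{U=0\}$. We do not treat laws that satisfy neither $(B)$ nor any $(A_s)$, such as laws with atoms.
\end{enumerate}

Let us place these results among earlier work. Krishnapur, Lundberg and Ramachandran \cite{KLR} showed that the sign of $U$ governs the macroscopic shape of $\Lambda_n$, and Epstein, Hanin and Lundberg \cite{EHL} studied the nesting of the level curves of $|P_n|$. The distribution of the critical points of $P_n$ was studied by Pemantle and Rivin \cite{PR} and by Kabluchko \cite{Ka}. Their pairing with the roots, in the quantitative form of \cite{KS}, underlies the upper bound in \cite{Gh}. For models with random coefficients, components were counted in \cite{LR,LL,KW}.

Several ideas below have precedents. Detecting an isolated component from the size of $|P_n'(X_j)|$, and sorting components by their number of roots, both appear in \cite{Gh}. The Laplacian of $\log|P_n'/P_n|$ is the main tool of \cite{Ka}, and Stokes' formula was applied to lemniscates by Fryntov and Nazarov \cite{FN}. The integral of $|\nabla U|\log|\nabla U|$ over level curves comes from the work of Jones and Wolff \cite{JW} on harmonic measure. Lemma \ref{lem:log} is an integrated form of their estimate. A local logarithmic estimate for Cauchy transforms, obtained from the curvature of level curves in the same way, appears in \cite[Section 9.1]{EC}.

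\subsection{Outline of the proofs and plan of the paper}
If $m_j$ is the number of roots in the component of $X_j$, then $\CL=\sum_j1/m_j$. Koebe's theorem forces $m_j$ to be large when $\log|P_n'(X_j)|$ is very negative. In Section \ref{sec:root} we deduce that $\E[\CL]-M_n$ is at most of order $\sqrt n\log n$ times the mass of $\{|U|\le n^{-1/8}\}$, up to $o(\sqrt n)$. Section \ref{sec:mass} shows that this mass is $o(1/\log n)$ when $s>1$, which is exactly what is needed.

For Theorem \ref{thm:B} the components with many roots cannot be discarded, so we count critical values. In Section \ref{sec:green}, Green's formula turns a smoothed count into an area integral involving only $P_n$ and $P_n'/P_n$. Section \ref{sec:smooth} evaluates its expectation. Tiny discs around the roots give the first two terms of \eqref{eq:B}, and the rest of the plane gives $J_n$. The proofs are completed in Section \ref{sec:proofs}, and Section \ref{sec:const} treats the examples.

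\subsection{Notations}
\begin{itemize}
\item $C,c$ are positive constants, and $a\lesssim b$ means $a\le Cb$. Constants may depend on $\mu$, $s$ and fixed test functions, but not on $n$ or $z$. We take $n$ large and put $N=n-1$.
\item $dA$ is area measure, $\langle\tau,w\rangle=\Re(\bar\tau w)$, and $\hat h(\xi)=\int h(x)e^{-i\xi x}dx$.
\item For a point $z$ we write $Y=\log|z-X|$, $Z=1/(z-X)$, $\nu_z(\xi)=\E e^{i\xi Y}$ and $L(z)=\sum_{k=2}^n\log|z-X_k|$.
\item $g(z)=\E Z$ is the Cauchy transform, defined where $V_1(z)<\infty$. One has $|g|=|\nabla U|$ almost everywhere with respect to area.
\item $u=\log|P_n|$, $S=P_n'/P_n$, and $F(w)=|w|^2\log|w|$ with $F(0)=0$.
\end{itemize}

\section{Preliminaries}

\subsection{Components, roots and critical points}
Since $\mu$ has no atoms, the roots of $P_n$ are almost surely distinct. By the maximum principle, each component of $\Lambda_n$ is simply connected and contains a root. We have
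\begin{equation}\label{eq:count}
\CL=\sum_{j=1}^n\frac1{m_j}=1+\#\{\beta:P_n'(\beta)=0,\ u(\beta)\ge0\},
\end{equation}
where critical points are counted with multiplicity. For the second equality see \cite[Lemma 2.8]{Gh}.

\begin{lemma}\label{lem:koebe}
Let $P$ be monic of degree $n\ge2$ with distinct roots. Let $x$ be a root, let $r_1\le\dots\le r_{n-1}$ be its distances to the other roots, and put $L=\log|P'(x)|$. Let $m$ be the number of roots in the component $\Omega$ of $\{|P|<1\}$ containing $x$.
\begin{enumerate}[label=(\alph*)]
\item If $L\ge\log(en/r_1)$, then $m=1$.
\item If $m\le q\le n-1$ and $r_q\le1$, then $L\ge-D_q$, where $D_q=q\log6+\sum_{k<q}\log(r_q/r_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the circle $|z-x|=r_1/n$ we have $|P(z)|\ge (r_1/n)(1-1/n)^{n-1}e^L>r_1e^L/(en)$. This gives (a).

For (b), let $d=\dist(x,\partial\Omega)$. One of the $m$ other roots nearest to $x$ lies outside $\Omega$, so $d\le r_q\le1$. Let $\phi:\Omega\to\D$ be conformal with $\phi(x)=0$. Then $P\circ\phi^{-1}$ is a proper self-map of $\D$, hence a finite Blaschke product. Differentiating at $0$ gives
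\[
e^L=|\phi'(x)|\prod_{y}|\phi(y)|,
\]
where $y$ runs over the $m-1$ other roots in $\Omega$. Koebe's one-quarter and growth theorems \cite[Chapter 1]{Po} give
\[
|\phi'(x)|\ge\frac1{4d},\qquad |y-x|\le\frac{4d\,|\phi(y)|}{(1-|\phi(y)|)^2}.
\]
If $|\phi(y)|\le1/6$, the last expression is at most $6d|\phi(y)|$. Hence in all cases $|\phi(y)|\ge\frac16\min(1,|y-x|/r_q)$. It follows that $e^L\ge6^{-q}\prod_{k<q}(r_k/r_q)$.
\end{proof}

\subsection{Probabilistic preliminaries}
We need two classical inequalities; see \cite[Chapters III and V]{Pe}.

\begin{thm}\label{thm:classical}
Let $T_k$ be a sum of $k$ independent copies of a real random variable $\eta$. The following hold with an absolute constant $C$.
\begin{enumerate}[label=(\alph*)]
\item (Berry--Esseen) If $\eta$ has mean $a$ and variance $b^2>0$, then
\[
\sup_x\bigl|\PP(T_k-ka\le xb\sqrt k)-\Phi(x)\bigr|\le \frac{C\,\E|\eta-a|^3}{b^3\sqrt k}.
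\]
\item (Kolmogorov--Rogozin) If $\PP(\eta\in I)\le1-p$ for all intervals $I$ of length $1/2$, then $\PP(T_k\in I)\le C(1+|I|)/\sqrt{pk}$ for every interval $I$.
\end{enumerate}
\end{thm}

\subsection{Smooth steps}
A \emph{smooth step of type $T$} is a function $H(x)=\int_{-\infty}^xh$, where $h$ is a real Schwartz function, $\int h=1$ and $\supp\hat h\subset[-T,T]$. We put $a_H=-\int xh(x)\,dx$. The next lemma is a standard smoothing device.

\begin{lemma}\label{lem:step}
For each $T>0$ there are smooth steps $H^\pm$ of type $T$ such that $H^-\le\one_{[0,\infty)}\le H^+$ and $|a_{H^\pm}|\le C/T$, with $C$ absolute.
\end{lemma}

\begin{proof}
By scaling, assume $T=1$. Take a smooth step $H_0$ of type $1$ with $h_0=H_0'\ge0$. The function $b(x)=\sup_{|y-x|\le1}|H_0(y)-\one_{[0,\infty)}(y)|$ decays faster than any power. With $c=\int_{-1}^1h_0>0$ we have $b*h_0\ge c\,|H_0-\one_{[0,\infty)}|$. Set $H^\pm=H_0\pm c^{-1}b*h_0$.
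\end{proof}

\section{The contribution of a single root}\label{sec:root}

In this section $(A_s)$ holds for some $s>0$. Put
\[
\ell(z)=1+\log(1+|z|)+\log(1+V_s(z)),\qquad \ell_n(z)=\ell(z)+\log n .
\]
Then $\ell\in L^1(\mu)$.

\begin{lemma}\label{lem:mom}
We have $U(z)\to+\infty$ as $z\to\infty$. At every point where $\ell<\infty$,
\[
|U|+\sigma\lesssim\ell,\qquad \E|Y-U|^3\lesssim\ell\sigma^2+1 .
\]
\end{lemma}

\begin{proof}
Fix $z$ and let $G(w)=\PP(|X-z|\le|w-z|)$. Then $V_s(w)\ge G(w)(2|w-z|)^{-s}$. Also $\PP(G(X)\le a)\le a$, so $\E\log(1/G(X))\le1$. Therefore
\[
\E Y^-\le\log2+\frac1s\Bigl(1+\int\log(1+V_s)\,d\mu\Bigr)
\]
uniformly in $z$. Since $\E Y^+\to\infty$ as $z\to\infty$, the first claim follows.

Next, $|Y|\le C\ell(z)+\eta$, where $\eta=\log(1+|X|)+\bigl(Y^--s^{-1}\log(1+V_s(z))\bigr)^+$. By Markov's inequality the second summand exceeds $y$ with probability at most $e^{-sy}$. Thus $\E\eta^3\lesssim1$, which gives $|U|+\sigma\lesssim\ell$. On $\{\eta\le\ell\}$ we have $|Y-U|^3\lesssim\ell|Y-U|^2$, and on $\{\eta>\ell\}$ we have $|Y-U|^3\lesssim\eta^3$.
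\end{proof}

Fix $R$ such that $U>1$ outside $B(0,R)$, and let $K=\supp\mu\cap\overline{B(0,R)}$. For each $r>0$, compactness gives $\inf_{z\in K}\mu(B(z,r))>0$. Also $\omega(r)\to0$ as $r\to0$, because $\mu$ has no atoms. Choosing first $\rho_1<1$ and then $\rho_0<\rho_1$ small, we find $p>0$ such that, for all $z\in K$, each of the events
\begin{equation}\label{eq:three}
\{|z-X|<\rho_0\},\qquad\{\rho_0\le|z-X|<\rho_1\},\qquad\{|z-X|\ge2\rho_1\}
\end{equation}
has probability at least $p$. In particular $\sigma\ge c$ on $K$.

For $z\in\supp\mu$ with $\ell(z)<\infty$, define
\[
e_n(z)=\Bigl|\E\Bigl[\frac1{m_1}\Bigm|X_1=z\Bigr]-\Phi\Bigl(\frac{\sqrt n\,U(z)}{\sigma(z)}\Bigr)\Bigr|\le1 .
\]

\begin{prop}\label{prop:point}
If $z\in K$, then $e_n(z)\lesssim\ell_n(z)/\sqrt n$. If $U(z)\ne0$, then $e_n(z)\lesssim\ell_n(z)^2/(nU(z)^2)$.
\end{prop}

\begin{proof}
Fix $X_1=z$ and use the notation of Lemma \ref{lem:koebe} with $x=z$, so that $L=L(z)$. Since $\PP(r_1<e^{-y})\le nV_s(z)e^{-sy}$,
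\begin{equation}\label{eq:r1}
\E\log^+(1/r_1)\lesssim\ell_n .
\end{equation}

Let $z\in K$. Call $X_k$, $k\ge2$, \emph{near} if $|z-X_k|<\rho_0$, and \emph{far} otherwise. Let $\mathcal F$ be generated by the indices and positions of the near roots. Put $q_0=\lceil pN/2\rceil$, and let $\mathcal G\in\mathcal F$ be the event that there are at least $q_0$ roots of each kind. Chebyshev's inequality gives $\PP(\mathcal G^c)\lesssim1/n$.

On $\mathcal G$, the distances $r_1,\dots,r_{q_0}$ are $\mathcal F$-measurable and less than $1$. Lemma \ref{lem:koebe} and the identity $1/m=\sum_{q\ge m}1/(q(q+1))$ then give
\begin{equation}\label{eq:sandwich}
\Bigl|\frac1m-\one_{\{L>0\}}\Bigr|\le\one_{\{0<L<\log(en/r_1)\}}+\sum_{q=1}^{q_0}\frac{\one_{\{-D_q\le L\le0\}}}{q(q+1)}+\frac1{q_0}.
\end{equation}
Given $\mathcal F$, the far roots are i.i.d. Their law gives mass at least $p$ to each of the last two events in \eqref{eq:three}, and $\log2>1/2$. By Theorem \ref{thm:classical}(b), on $\mathcal G$ we have $\PP(L\in I\mid\mathcal F)\lesssim(1+|I|)/\sqrt n$ for every $\mathcal F$-measurable interval $I$.

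The weighted lengths of the intervals in \eqref{eq:sandwich} telescope. Indeed, $D_q=q\log6+\sum_{k<q}k\log(r_{k+1}/r_k)$, so
\[
\sum_{q=1}^{q_0}\frac{D_q}{q(q+1)}\le C\log n+\sum_{k<q_0}\frac{k}{k+1}\log\frac{r_{k+1}}{r_k}\le C\log n+\log\frac1{r_1}.
\]
With \eqref{eq:r1} we obtain $\E|1/m-\one_{\{L>0\}}|\lesssim\ell_n/\sqrt n$. By Theorem \ref{thm:classical}(a) and Lemma \ref{lem:mom}, $\PP(L>0)=\Phi(\sqrt N\,U/\sigma)+O(\ell/\sqrt n)$. Replacing $N$ by $n$ costs $O(1/n)$. This proves the first bound.

Now let $U(z)\ne0$. The event $\mathcal E=\{|L-NU|\le N|U|/2\}$ fails with probability $\lesssim\ell^2/(nU^2)$. The same bound holds for $|\Phi(\sqrt n\,U/\sigma)-\one_{\{U>0\}}|$.

If $U>0$, then on $\mathcal E$ we have $m=1$ unless $\log(en/r_1)>NU/2$. By \eqref{eq:r1}, this exception has probability $\lesssim\ell_n/(nU)$.

If $U<0$, then $z\in K$. On $\mathcal E\cap\mathcal G$, either $m>q_0$ or $N|U|/2\le D_m\le m\log(6/r_1)$. Hence $\E[\one_{\mathcal E}/m]\lesssim1/n+\ell_n/(n|U|)$. Since $|U|\lesssim\ell_n$, the second bound follows in both cases.
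\end{proof}

\begin{prop}\label{prop:reduce}
We have $\bigl|\E[\CL]-M_n\bigr|\le C\sqrt n\log n\;\mu\{|U|\le n^{-1/8}\}+o(\sqrt n)$.
\end{prop}

\begin{proof}
By \eqref{eq:count}, the left side is at most $n\int e_n\,d\mu$. The bound $e_n\lesssim\ell_n/\sqrt n$ holds also outside $K$, since there $U>1$ and $e_n\le\sqrt{e_n}$. We use the second bound of Proposition \ref{prop:point} where $\ell\le\log n$ and $|U|>n^{-1/8}$, and the first elsewhere. This gives
\[
\sqrt n\,e_n\lesssim n^{-1/4}\log^2n+\ell\,\one_{\{\ell>\log n\}}+\log n\,\one_{\{|U|\le n^{-1/8}\}} .
\]
As $\ell\in L^1(\mu)$, the integrals of the first two terms tend to zero.
\end{proof}

\section{The mass near the zero set of the potential}\label{sec:mass}

In this section $(A_s)$ holds with $1<s<2$.

\begin{prop}\label{prop:mass}
As $\eps\to0$, $\mu\{|U|\le\eps\}=o\bigl(1/\log(1/\eps)\bigr)$.
\end{prop}

Two lemmas prepare the proof. The first will show that $\{|U|\le\eps\}$ is thin where $g$ is not small. The second shows that $g$ is rarely small.

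\begin{lemma}\label{lem:taylor}
If $V_s(z)\le A$ and $V_s(z+v)\le A$, then
\[
|g(z+v)-g(z)|\le4A|v|^{s-1},\qquad |U(z+v)-U(z)-\Re(g(z)v)|\le CA|v|^s .
\]
\end{lemma}

\begin{proof}
Let $a\le b$ be the distances from $w$ to the points $z$ and $z+v$, so that $\int a^{-s}d\mu(w)\le2A$. Since $b\ge|v|/2$, the two Cauchy kernels differ by $|v|/(ab)\le2|v|^{s-1}a^{-s}$. This gives the first bound. The second follows by integrating
\[
\Bigl|\log\Bigl|1+\frac v{z-w}\Bigr|-\Re\frac v{z-w}\Bigr|\le C\Bigl(\frac{|v|}a\Bigr)^s .
\]
To check this, note that for $|z-w|\ge2|v|$ the left side is at most $|v/(z-w)|^2$. Otherwise $b\le3|v|$, and it is at most $\log(3|v|/a)+|v|/a$.
\end{proof}

\begin{lemma}\label{lem:log}
The function $\log|g|$ belongs to $L^1(\mu)$.
\end{lemma}

\begin{proof}
Since $|g|\le1+V_s$, only a lower bound is needed. We prove that
\begin{equation}\label{eq:log}
\int\log|g|\,d\mu\ge-1-\int\log(1+|w|)\,d\mu(w).
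\end{equation}

Suppose first that $\mu$ has a density in $C_c^\infty$. Where $\nabla U\ne0$, put $\mathbf n=\nabla U/|\nabla U|$ and let $\kappa=\operatorname{div}\mathbf n$ be the curvature of the level curve. Then $D^2U(\mathbf n,\mathbf n)=\Delta U-\kappa|\nabla U|$, so $\kappa|\nabla U|$ is bounded. Take $b$ large, apply the divergence theorem to $\frac12\log(|\nabla U|^2+\eta^2)\nabla U$ on $\{U<b\}$, and let $\eta\downarrow0$. We get
\[
\int_{\{U=b\}}|\nabla U|\log|\nabla U|\,|dz|=2\pi\int\log|g|\,d\mu+\int_{\{U<b,\ \nabla U\ne0\}}\bigl(\Delta U-\kappa|\nabla U|\bigr)\,dA .
\]
The left side is $-2\pi b+o(1)$ as $b\to\infty$, and the integral of $\Delta U$ is at most $2\pi$.

By Sard's theorem almost every $t>\min U$ is a regular value. For such $t$ the maximum principle shows that $\{U<t\}$ is a nonempty finite union of disjoint smooth Jordan domains. Hence $\int_{\{U=t\}}\kappa\,|dz|\ge2\pi$. By the coarea formula, the integral of $\kappa|\nabla U|$ is at least $2\pi(b-\min U)$. Therefore $\int\log|g|\,d\mu\ge-1-\min U\ge-1-U(0)$, which implies \eqref{eq:log}.

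Suppose next that $\mu$ has compact support and $V_s$ is bounded on $\C$. Then $g$ is uniformly continuous by Lemma \ref{lem:taylor}, so the Cauchy transforms of mollifications of $\mu$ converge to $g$ uniformly. This gives \eqref{eq:log} with $\log(|g|+\eta)$ in place of $\log|g|$, and we let $\eta\downarrow0$.

In general, let $\mu_k$ be $\mu$ conditioned on the compact set $E_k=\{V_s\le k,\ |z|\le k\}$, with $k$ so large that $\mu(E_k)\ge1/2$. If $z^*$ is a point of $E_k$ nearest to $z$, then $|z^*-w|\le2|z-w|$ for all $w\in E_k$. So $\int|z-w|^{-s}d\mu_k(w)\le2^{s+1}k$ for every $z$, and \eqref{eq:log} holds for $\mu_k$. The Cauchy transforms of $\mu_k$ converge to $g$ $\mu$-almost everywhere and are bounded by $2(1+V_s)$. The reverse Fatou lemma now gives \eqref{eq:log} for $\mu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mass}]
Let $\eta=\eps^\theta$ with $\theta>0$ small and fixed. Since $\log(1+V_s)$ and $\log|g|$ are integrable,
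\[
\mu\{V_s>1/\eta\}+\mu\{|g|<\eta\}=o\bigl(1/\log(1/\eps)\bigr).
\]
It remains to bound the mass of $E=\{z\in K:|U|\le\eps,\ V_s\le1/\eta,\ |g|\ge\eta\}$.

Cover $K$ by $O(\eta^{-4/(s-1)})$ squares of side $c\eta^{2/(s-1)}$. Let $Q$ be one of them, and let $z_0,z,z'\in E\cap Q$. For $c$ small, Lemma \ref{lem:taylor} gives
\[
|\Re(g(z_0)(z'-z))|\le2\eps+\tfrac12\eta|z'-z| .
\]
Writing $x+iy=(z'-z)g(z_0)/|g(z_0)|$, we deduce that $|x|\le4\eps/\eta+|y|$.

Keep $z_0$ fixed, and cut $Q$ into $O(\eta/\eps)$ strips on which the rotated ordinate varies by at most $\eps/\eta$. The part of $E$ in one strip has diameter at most $6\eps/\eta$. Since $V_s\le1/\eta$ on $E$, its mass is at most $\eta^{-1}(6\eps/\eta)^s$. Summing, $\mu(E)\lesssim\eps^{s-1}\eta^{-s-4/(s-1)}$. This is a positive power of $\eps$ when $\theta$ is small.
\end{proof}

\section{A Green formula for counting critical values}\label{sec:green}

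In this section and the next we assume $(B)$. All moments of $Y$ are then bounded for $z$ in a bounded set. By uniform integrability, $U$, $\sigma$, $\gamma_3$ and $(z,\xi)\mapsto\nu_z(\xi)$ are continuous. Sums over $\beta$ run over the critical points of $P_n$, with multiplicity.

We have $|\nabla u|=|S|$, and in the sense of distributions
\begin{equation}\label{eq:lap}
\frac1{2\pi}\Delta\log|S/n|=\sum_\beta\delta_\beta-\sum_j\delta_{X_j}.
\end{equation}
The $n$-to-one substitution $w=P_n(z)$ gives, for measurable $k\ge0$,
\begin{equation}\label{eq:coarea}
\int_\C k(u)|S|^2\,dA=2\pi n\int_\R k(t)\,dt .
\end{equation}

\begin{prop}\label{prop:green}
Let $\psi\in C_c^\infty(\C)$, and let $H$ be a smooth step with $H'=h$. Almost surely,
\[
\sum_\beta\psi(\beta)H(u(\beta))=\frac1{2\pi}\int_\C\log|S/n|\,\Bigl(\psi h'(u)|S|^2+2h(u)\nabla\psi\cdot\nabla u+H(u)\Delta\psi\Bigr)dA .
\]
\end{prop}

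\begin{proof}
Away from the roots, the bracket equals $\Delta(\psi H(u))$. Remove discs of radius $\delta$ around the roots, and apply Green's formula together with \eqref{eq:lap}. On the boundary circles, $u=\log\delta+O(1)$ and $\log|S|=-\log\delta+O(1)$, and both functions have gradient $O(1/\delta)$. Since $H$ and $h$ decay faster than any power at $-\infty$, the boundary terms vanish as $\delta\to0$. The same decay of $h'$ makes the integral absolutely convergent.
\end{proof}

The next lemma contains the integrability needed to take expectations. In particular it shows that $J_n(\chi)$ is finite. For integers $k\ge1$ put $g_k(z)=\E[Z\one_{\{|z-X|\ge e^{-k}\}}]$.

\begin{lemma}\label{lem:int}
Let $Q\subset\C$ be compact.
\begin{enumerate}[label=(\alph*)]
\item $\E\int_Q\log^4|S/n|\,dA\lesssim\log^4n$.
\item $F(g)\in L^1(Q)$, and $\|F(g)-F(g_k)\|_{L^1(Q)}=O(k^{-p})$ for every $p$.
\end{enumerate}
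\end{lemma}

\begin{proof}
(a) We have $(\log^+|S/n|)^4\lesssim|S|/n$, whose integral over $Q$ is bounded. Fix $z\in Q$ and $X_2,\dots,X_n$. The values of $X_1\in\supp\mu$ for which $|S(z)|<\eps$ form a set of diameter $O(\eps)$. Hence $\PP(|S(z)|<\eps)\le\omega(C\eps)$, and $(B)$ gives $\E(\log^-|S(z)|)^4\lesssim1$.

(b) We have $|g_{k+1}-g_k|(z)\le e^{k+1}\mu(B(z,e^{-k}))$ and $\int\mu(B(z,r))\,dA(z)=\pi r^2$. So $\|g_{k+1}-g_k\|_{L^2}\lesssim\omega(e^{-k})^{1/2}$, and the $g_k$ are bounded in $L^2(Q)$. Moreover $|g_k|\le e^k$, and $|\nabla F(w)|\lesssim k(1+|w|)$ for $|w|\le e^{k+1}$. By Cauchy--Schwarz,
\[
\|F(g_{k+1})-F(g_k)\|_{L^1(Q)}\lesssim k\,\omega(e^{-k})^{1/2}.
\]
Now sum over $k$, using $(B)$ and the convergence $g_k\to g$ almost everywhere.
\end{proof}

\section{Asymptotics of the smoothed count}\label{sec:smooth}

Fix $\psi\in C_c^\infty(\C)$ and a smooth step $H$ of type $T$, with $H'=h$. Write $Q=\supp\psi$, and assume that
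\begin{equation}\label{eq:NL}
|\nu_z(\xi)|\le e^{-c\xi^2}\qquad(z\in Q,\ |\xi|\le T).
\end{equation}
In particular $\sigma$ is bounded below on $Q$. The aim of this section is the following.

\begin{prop}\label{prop:key}
Under \eqref{eq:NL},
\[
\E\sum_\beta\psi(\beta)H(u(\beta))=n\int\psi(z)\,\E H(L(z)-\log n)\,d\mu(z)+J_n(\psi)+o(\sqrt n).
\]
\end{prop}

We use the parameters
\[
\lambda=\lceil n^{1/20}\rceil,\qquad \xi_n=\lambda/\sqrt n,\qquad \mathcal D=\bigcup_{j=1}^nB(X_j,e^{-\lambda}).
\]
A quantity is \emph{negligible} if it is $O(n^{-p})$ for every $p$. By $(B)$, $\omega(e^{-\lambda/2})$ is negligible.

\subsection{Two expansions at a fixed point}

\begin{lemma}\label{lem:edge}
Uniformly in $z\in Q$ and $x\in\R$, we have $|\E h'(L(z)+x)|\lesssim1/n$ and
\begin{align}
\E h'(u(z))&=\frac1{n\sigma^2}\,\varphi'\Bigl(\frac{\sqrt n\,U}{\sigma}\Bigr)+O(n^{-3/2}),\label{eq:llt}\\
\E H(L(z)+x)&=\Phi(y)+\frac{\varphi(y)}{\sigma\sqrt N}\Bigl(a_H+\frac{\gamma_3}{6\sigma^2}(y^2-1)\Bigr)+O(1/n),\label{eq:edge}
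\end{align}
where $y=(NU+x)/(\sigma\sqrt N)$. For fixed $z$ with $U(z)\ne0$, the error in \eqref{eq:llt} is $o(n^{-3/2})$.
\end{lemma}

\begin{proof}
By Fourier inversion, $\E h'(u(z))=\frac1{2\pi}\int i\xi\hat h\,\nu_z^n\,d\xi$. The analogous formula for $L(z)+x$ and \eqref{eq:NL} give the first bound. Similarly,
\[
\E H(L(z)+x)-\Phi(y)=\frac1{2\pi}\int\frac{\hat h(\xi)\nu_z(\xi)^N-e^{iNU\xi-N\sigma^2\xi^2/2}}{i\xi}\,e^{ix\xi}\,d\xi .
\]
In these integrals the range $|\xi|>\xi_n$ is negligible by \eqref{eq:NL}. For $|\xi|\le\xi_n$ we have $n|\xi|^3\to0$, and Taylor's formula gives, for $k\in\{n,N\}$,
\[
\hat h(\xi)\nu_z(\xi)^k=e^{ikU\xi-k\sigma^2\xi^2/2}\Bigl(1+ia_H\xi-\tfrac i6k\gamma_3\xi^3+O(\xi^2+n^2\xi^6)\Bigr).
\]
Gaussian integration yields \eqref{eq:llt} and \eqref{eq:edge}.

If $U(z)\neq0$ is fixed, the fourth moment bound gives $\PP(|u(z)|<n|U|/2)=O(n^{-2})$. As $h'$ and $\varphi'$ decay rapidly, both $\E h'(u(z))$ and the main term in \eqref{eq:llt} are then $O(n^{-2})$.
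\end{proof}

\subsection{High frequencies}
The variables $u(z)$ and $S(z)$ are dependent. The next lemma shows that the fine oscillations of $u(z)$ are nevertheless almost uncorrelated with $F(S(z)/n)$.

\begin{lemma}\label{lem:high}
For $z\in Q$ and $\xi_n\le|\xi|\le T$,
\[
n^2\,\bigl|\E\bigl[e^{i\xi u(z)}F(S(z)/n)\one_{\{z\notin\mathcal D\}}\bigr]\bigr|\lesssim\xi^{-2}.
\]
\end{lemma}

\begin{proof}
Put $\phi(\xi,\tau)=\E e^{i\xi Y+i\langle\tau,Z\rangle}$. Let $(X',Y',Z')$ be an independent copy of $(X,Y,Z)$. Let $\mathcal B$ be the event that both $X$ and $X'$ are at distance at least $b$ from $z$. From the inequality $1-\cos(x+y)\ge\frac12(1-\cos x)-(1-\cos y)$ we get
\begin{align*}
1-|\phi(\xi,\tau)|^2&\ge\E\bigl[\bigl(1-\cos(\xi(Y-Y')+\langle\tau,Z-Z'\rangle)\bigr)\one_{\mathcal B}\bigr]\\
&\ge\tfrac12\bigl(1-|\nu_z(\xi)|^2\bigr)-\tfrac14\xi^2\,\E[(Y-Y')^2\one_{\mathcal B^c}]-2|\tau|^2/b^2 .
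\end{align*}
The last expectation is $O(\omega(b)^{1/2})$. Choose first $b$ and then $c_1$ small. By \eqref{eq:NL}, $|\phi(\xi,\tau)|\le1-c\xi^2$ whenever $|\tau|\le a:=c_1|\xi|$. Inserting the factor $\one_{\{|z-X|\ge e^{-\lambda}\}}$ changes $\phi$ by a negligible amount, so the bound persists with a smaller $c$.

Now let $|\theta|=1$, $j\le4$ and $|\tau|\le a$. Expand $\langle\theta,S\rangle^j$ into $n^j$ terms. Each involves at most four roots and is bounded by $e^{4\lambda}$ when $z\notin\mathcal D$. By independence,
\begin{equation}\label{eq:poly}
\bigl|\E\bigl[\langle\theta,S\rangle^je^{i\xi u+i\langle\tau,S\rangle}\one_{\{z\notin\mathcal D\}}\bigr]\bigr|\le n^4e^{4\lambda}(1-c\xi^2)^{n-4}.
\end{equation}
This is negligible because $n\xi^2\ge\lambda^2$.

It remains to express $F$ through such terms. By rotation and scaling, there is an absolute $c_0\in\R$ with
\[
|w|^2\bigl(\log(a|w|)+c_0\bigr)=\frac2\pi\int_\C\frac{\cos\langle\tau,w\rangle-1+\frac12\langle\tau,w\rangle^2\one_{\{|\tau|\le a\}}}{|\tau|^4}\,dA(\tau).
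\]
The region $|\tau|>a$ contributes $O(a^{-2})$, uniformly in $w$. On $|\tau|\le a$ we use Taylor's formula for the cosine. This gives
\begin{align*}
n^2F(S/n)={}&\frac1{3\pi}\int_{|\tau|\le a}\int_0^1(1-v)^3\Bigl\langle\frac{\tau}{|\tau|},S\Bigr\rangle^4\cos\langle v\tau,S\rangle\,dv\,dA(\tau)\\
&-\bigl(\log(an)+c_0\bigr)\bigl(\langle1,S\rangle^2+\langle i,S\rangle^2\bigr)+O(\xi^{-2}).
\end{align*}
Estimate \eqref{eq:poly} applies to everything except the last term.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}
We take expectations in Proposition \ref{prop:green}.

\emph{Step 1: the terms with derivatives of $\psi$.} The term with $\Delta\psi$ is $O(\log n)$ by Lemma \ref{lem:int}(a). Theorem \ref{thm:classical}(a) gives $\E h(u(z))^2\lesssim n^{-1/2}$ on $Q$. By H\"older's inequality and \eqref{eq:coarea}, the term with $\nabla\psi$ is at most a constant times
\[
\Bigl(\E\int|h(u)||S|^2dA\Bigr)^{1/2}\Bigl(\E\int_Qh(u)^2dA\Bigr)^{1/4}\Bigl(\E\int_Q\log^4|S/n|\,dA\Bigr)^{1/4}\lesssim n^{3/8}\log n .
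\]
We are left with $\E I(\mathcal D)+\E I(\mathcal D^c)$, where
\[
I(E)=\frac{n^2}{2\pi}\int_E\psi\,h'(u)F(S/n)\,dA .
\]

\emph{Step 2: the discs around the roots.} If $z\in Q$ is at distance $d$ from the set of roots, then $|S/n|\le1/d$ and $u\le\log d+Cn$. So $n^2|F(S/n)|\le n^2+|S|^2(|u|+Cn)$, and \eqref{eq:coarea} gives the deterministic bound $|I(\mathcal D)|\lesssim n^2$. We may therefore ignore the event that two roots are closer than $e^{-\lambda/2}$, whose probability is negligible.

Off that event the discs are disjoint. Put $L_j=\log|P_n'(X_j)|$, so that $|L_j|\lesssim n\lambda$. For $z=X_j+e^{x+i\theta}$ with $x<-\lambda$,
\[
u(z)=L_j+x+O(ne^{-\lambda/2}),\qquad \log|S(z)|=-x+O(ne^{-\lambda/2}),
\]
and $\psi(z)=\psi(X_j)+O(e^{-\lambda})$. Here $dA=e^{2x}dx\,d\theta$. Up to a negligible error, the $j$-th disc thus contributes $\psi(X_j)$ times
\[
\int_{-\infty}^{-\lambda}h'(L_j+x)(-x-\log n)\,dx=H(L_j-\log n)+\int_{-\lambda}^{-\log n}h'(L_j+x)(x+\log n)\,dx ,
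\]
where we integrated by parts over $(-\infty,-\log n)$. The right side is always $O(\lambda^2)$, so the discarded event can be restored. Given $X_j\in Q$, the last integral has expectation $O(\lambda^2/n)$ by Lemma \ref{lem:edge}. Hence
\[
\E I(\mathcal D)=n\int\psi(z)\,\E H(L(z)-\log n)\,d\mu(z)+O(\lambda^2).
\]

\emph{Step 3: replacing $S/n$ by its mean outside the discs.} Write $h'=k_0+k_1$, where $\hat k_0=\widehat{h'}\,\one_{[-\xi_n,\xi_n]}$. Since $|\widehat{h'}(\xi)|\lesssim|\xi|$,
\[
\|k_0\|_\infty\lesssim\xi_n^2,\qquad \|k_0\|_2^2\lesssim\xi_n^3 .
\]
By Fourier inversion and Lemma \ref{lem:high}, $k_1$ contributes $O\bigl(\int_{\xi_n}^Td\xi/\xi\bigr)=O(\log n)$ to $\E I(\mathcal D^c)$.

To treat $k_0$, put $W=(S-ng_\lambda)\one_{\mathcal D^c}$. For $z\notin\mathcal D$, $S(z)$ coincides with a sum of $n$ independent copies of $Z\one_{\{|z-X|\ge e^{-\lambda}\}}$. Therefore
\[
\E\int_Q|W|^2dA\le n\,\E\int_Q|Z|^2\one_{\{|z-X|\ge e^{-\lambda}\}}\,dA\lesssim n\lambda .
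\]
For $|w|\le e^\lambda$ we have $|\nabla F(w)|\le3\lambda(|w|+1/n)$. So, outside $\mathcal D$,
\[
n^2|F(S/n)-F(g_\lambda)|\le3\lambda|W|\,(|S|+|W|+1).
\]
By \eqref{eq:coarea}, $\int k_0(u)^2|S|^2dA\lesssim n\xi_n^3$. By Cauchy--Schwarz, replacing $F(S/n)$ by $F(g_\lambda)$ in the contribution of $k_0$ costs at most a constant times
\[
\lambda\,(n\xi_n^3)^{1/2}(n\lambda)^{1/2}+\lambda\,\xi_n^2\,n\lambda=\lambda^3n^{1/4}+\lambda^4=o(\sqrt n).
\]

\emph{Step 4: the resulting integral.} We have shown that
\[
\E I(\mathcal D^c)=\frac{n^2}{2\pi}\int\psi\,F(g_\lambda)\,\E\bigl[k_0(u(z))\one_{\{z\notin\mathcal D\}}\bigr]\,dA(z)+o(\sqrt n).
\]
Three further changes have negligible cost. We drop the indicator, since $\PP(z\in\mathcal D)\le n\omega(e^{-\lambda})$. We replace $k_0$ by $h'$, since $|\E k_1(u(z))|\lesssim e^{-c\lambda^2}$ by \eqref{eq:NL}. And we replace $g_\lambda$ by $g$, by Lemma \ref{lem:int}(b).

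Now insert \eqref{eq:llt}. Its main term gives $J_n(\psi)$. Its error, multiplied by $n^{3/2}$, is bounded and tends to zero wherever $U\ne0$. Since $U\in W^{1,1}_{\rm loc}$, we have $\nabla U=0$, and so $F(g)=0$, almost everywhere on $\{U=0\}$. By dominated convergence the error contributes $o(\sqrt n)$. \qed

\section{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Formula \eqref{eq:A} follows from Propositions \ref{prop:reduce} and \ref{prop:mass}. Suppose that $X$ has a density $f$, and let $1<s<2$. Then $V_s\le1+b$, where $b=f*(|z|^{-s}\one_\D)$ is integrable. Since $f\log^+b\le f\log^+f+b$, finite entropy implies the second condition in $(A_s)$. This proves (a).

The first claim of (b) is immediate from Proposition \ref{prop:reduce}. For \eqref{eq:iff}, put $\Theta(\eps)=\mu\{U>-\eps\sigma\}$. Each side of \eqref{eq:iff} implies
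\begin{equation}\label{eq:theta}
\Theta(\eps)=O(\eps\log(1/\eps))\qquad(\eps\to0).
\end{equation}
This is clear for the right side. The left side gives $M_n=O(\sqrt n\log n)$, while $M_n\ge n\Phi(-1)\Theta(n^{-1/2})$ and $\Theta$ is monotone.

So assume \eqref{eq:theta}. Then $\mu\{U\ge0\}=0$. Since $\sigma\ge c$ on $K$, we also have $\mu\{|U|\le\eps\}=O(\eps\log(1/\eps))$. Proposition \ref{prop:reduce} and Fubini's theorem give
\[
\frac{\E[\CL]}{\sqrt n}=\frac{M_n}{\sqrt n}+o(1)=\frac n{\sqrt{2\pi}}\int_0^\infty e^{-nv^2/2}\,\Theta(v)\,dv+o(1).
\]
Put $a=\sqrt{2\pi}\,\gamma$. If $\Theta(v)/v\to a$, the right side tends to $\gamma$ by dominated convergence.

Conversely, suppose that it tends to $\gamma$. Let $G(x)=\int_0^{\sqrt{2x}}\Theta(v)\,dv$. Then $t\int_0^\infty e^{-tx}dG(x)\to a$ along the integers, and hence for real $t\to\infty$ by monotonicity of the integral. For nondecreasing $G$, Karamata's Tauberian theorem \cite[Section 1.7]{BGT} states that this implies $G(x)/x\to a$ as $x\to0$. Thus $\int_0^v\Theta=av^2/2+o(v^2)$. Since $\Theta$ is monotone, $\Theta(v)/v\to a$.
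\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
For smooth $\psi$ with $0\le\psi\le\chi$, put $\mathcal N(\psi)=\sum_\beta\psi(\beta)\one_{\{u(\beta)\ge0\}}$. Let $\mathcal M_n(\psi)$ be the sum of the three main terms of \eqref{eq:B}, with $\psi\,d\mu$ in place of $d\mu$ and $J_n(\psi)$ in place of $J_n(\chi)$. Both expressions are linear in $\psi$. By \eqref{eq:count} and \eqref{eq:lap},
\[
0\le\CL-\mathcal N(\chi)\le n-\sum_\beta\chi(\beta)=-\frac1{2\pi}\int\log|S/n|\,\Delta\chi\,dA .
\]
By Lemma \ref{lem:int}(a), the expectation of this is $O(\log n)$. So it suffices to prove that $\E\mathcal N(\chi)=\mathcal M_n(\chi)+o(\sqrt n)$.

Suppose that $\psi$ and $T$ satisfy \eqref{eq:NL}. Take $x=-\log n$ in \eqref{eq:edge}. Then $\Phi(y)=\Phi\bigl((nU-\log n)/(\sigma\sqrt n)\bigr)+O(1/n)$. The second term of \eqref{eq:edge}, multiplied by $\sqrt n$, is bounded and converges pointwise to
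\[
\frac{\one_{\{U=0\}}}{\sigma\sqrt{2\pi}}\Bigl(a_H-\frac{\gamma_3}{6\sigma^2}\Bigr).
\]
Apply Proposition \ref{prop:key} to the steps $H^\pm$ of Lemma \ref{lem:step}, and use dominated convergence. We obtain
\begin{equation}\label{eq:limsup}
\limsup_{n\to\infty}\frac{|\E\mathcal N(\psi)-\mathcal M_n(\psi)|}{\sqrt n}\le\frac CT\int\psi\,d\mu ,
\end{equation}
where $C$ depends only on the minimum of $\sigma$ on $\supp\chi$.

It remains to see when \eqref{eq:NL} holds. By Taylor's formula it holds on all of $\supp\chi$ for some small $T_0>0$. If $|\nu_z(\xi)|=1$ for some $\xi\neq0$, then $\mu$ is carried by countably many circles centred at $z$. Two such families with different centres meet in a countable set, and $\mu$ has no atoms. So there is at most one such point $z_0$. By continuity, \eqref{eq:NL} holds for every $T$ on each compact subset of $\supp\chi\setminus\{z_0\}$.

If there is no such point, take $\psi=\chi$ in \eqref{eq:limsup} and let $T\to\infty$. Otherwise write $\chi=\psi_0+\psi_1$ with smooth $\psi_i\ge0$, $\supp\psi_0\subset B(z_0,\delta)$ and $z_0\notin\supp\psi_1$. Apply \eqref{eq:limsup} to $(\psi_0,T_0)$ and to $(\psi_1,T)$. The total error is at most $C\omega(\delta)/T_0+C/T$. Let $T\to\infty$ and then $\delta\to0$.
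\end{proof}

\section{Computation of the constants and sharpness}\label{sec:const}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) Since $f$ is bounded, $U$ is $C^1$, $\sigma$ is continuous and positive, and $\sigma^2\in L^1(\mu)$ by Lemma \ref{lem:mom}. The set $\Sigma$ is a finite union of closed $C^1$ curves. By Theorem \ref{thm:A}(a), we need the limit of
\[
\frac{M_n-n\mu\{U>0\}}{\sqrt n}=\sqrt n\int\Bigl(\Phi\bigl(\sqrt n\,U/\sigma\bigr)-\one_{\{U>0\}}\Bigr)f\,dA .
\]
For fixed $\delta>0$, the region $|U|\ge\delta$ contributes $O(n^{-1/2})$, because $\Phi(-x)\le x^{-2}$. Near $\Sigma$, use $U$ as one of two local coordinates and substitute $t=\sqrt n\,U$. On $\Sigma$ the area element is $dU\,|dz|/|\nabla U|$. Dominated convergence and the identity $\int_0^\infty\Phi(-t/\sigma)\,dt=\sigma/\sqrt{2\pi}$ give the stated constant.

(b) We apply Theorem \ref{thm:B}. The potential vanishes on and inside the curve, so the first term of \eqref{eq:B} equals
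\[
\frac n2-\sqrt{\frac n{2\pi}}\,\log n\int\frac{d\mu}\sigma+o(1).
\]
Let $\Psi$ be the conformal map of $\{|w|>1\}$ onto the exterior of the curve that fixes $\infty$. In the coordinates $z=\Psi(e^{t+i\theta})$ we have $U=t$ and $|\nabla U|^2dA=dt\,d\theta$. On $t=0$ the measure $\mu$ becomes $d\theta/2\pi$. As the curve is smooth, $|\nabla U|$ extends continuously to $t=0$ with the positive value $\varrho$ \cite[Chapter 3]{Po}. Rescaling $t$ by $\sqrt n$ and using $\int_0^\infty\varphi'=-1/\sqrt{2\pi}$, we get
\[
J_n(\chi)=-\sqrt{\frac n{2\pi}}\int\frac{\log\varrho}\sigma\,d\mu+o(\sqrt n).
\]
This proves the general formula. For the unit circle, $\varrho=1$ and
\[
\log\E|1-X|^t=\log\frac{\Gamma(1+t)}{\Gamma(1+t/2)^2}=\frac{\zeta(2)}4t^2-\frac{\zeta(3)}4t^3+O(t^4).
\]
Hence $\sigma^2=\pi^2/12$ and $\gamma_3=-\frac32\zeta(3)$ on the circle, which gives \eqref{eq:circle}.
\end{proof}

\begin{prop}\label{prop:sharp}
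Let $\mu$ have the density
\[
f(z)=\frac1{\pi\,\delta\log^2(e/\delta)},\qquad \delta=1-|z|^2,\quad z\in\D .
\]
Then $(A_1)$ holds, and $\int f(\log^+f)^a\,dA<\infty$ for every $0<a<1$. Nevertheless $\E[\CL]\le M_n-c\sqrt n$ for all large $n$.
\end{prop}

\begin{proof}
We have $\mu\{\delta<\eps\}=1/\log(e/\eps)$ for $0<\eps\le1$. So $\log^a(e/\delta)\in L^1(\mu)$ for $a<1$, which gives the claim about $f$. The measure is radial with bounded density near $0$, so $\omega(r)\lesssim r$ and $(B)$ holds. Also $f\lesssim1/\delta$ on $B(z,\delta/4)$. These two bounds give $V_1(z)\lesssim\log(e/\delta)$, and $(A_1)$ follows.

Here $|\nabla U(z)|=\mu(B(0,|z|))/|z|$ is continuous and equals $1$ on the unit circle, and $|U|$ is comparable to $\bigl||z|-1\bigr|$ on bounded sets. Thus $\mu\{U=0\}=0$, and $F(g)$ is continuous and vanishes on $\{U=0\}$. Rescaling $|z|-1$ by $\sqrt n$ shows that $J_n(\chi)=o(\sqrt n)$. By Theorem \ref{thm:B},
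\[
M_n-\E[\CL]=n\int\Bigl[\Phi\Bigl(\frac{nU}{\sigma\sqrt n}\Bigr)-\Phi\Bigl(\frac{nU-\log n}{\sigma\sqrt n}\Bigr)\Bigr]d\mu+o(\sqrt n).
\]
The integrand is nonnegative, and it is at least $c\log n/\sqrt n$ on $\{|U|\le n^{-1/2}\}$. This set has mass at least $c/\log n$, which completes the proof.
\end{proof}

\end{document}
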